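\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\dif}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of non-unique ergodicity]{A short proof of non-unique ergodicity for the stochastic 3D Navier--Stokes and Euler equations}
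\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmanov\'a, Zhu and Zhu proved that the three dimensional Navier--Stokes and Euler equations with additive noise have infinitely many ergodic stationary solutions in $C(\R;H^\vartheta)\cap C^\vartheta(\R;L^2)$. We give a short and self-contained proof under the same assumptions on the noise. The convex integration is deterministic. One sequence of frequencies works for every path of the noise, however large, and yields a causal solution map which commutes with time shifts. Applied to the noise and to one uniformly distributed phase, this map gives a solution which is stationary and ergodic by construction. The mean energy is adjusted by the intermediate value theorem. The results on vanishing viscosity follow from the same map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
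Statistical theories of turbulence describe a stirred fluid by a law which does not change in time, and they identify averages under this law with time averages. A standard model is the system
\begin{equation}\label{eq:ns}
\dif u+\dv(u\otimes u)\,\dif t+\nabla P\,\dif t=\nu\Delta u\,\dif t+\dif B,\qquad \dv u=0,
\end{equation}
on the torus $\T^3$, where $\T=\R/2\pi\Z$. Here $B$ is a two-sided $GG^*$-Wiener process, and $G$ is a Hilbert--Schmidt operator into the space $L^2_\sigma$ of square integrable vector fields with zero mean and zero divergence. These are the Navier--Stokes equations if $\nu>0$ and the Euler equations if $\nu=0$. One would like to know
\begin{enumerate}
\item[(i)] whether ergodic stationary solutions exist and are unique, for $\nu>0$ and for $\nu=0$;
\item[(ii)] how stationary solutions behave as $\nu\to0$.
\end{enumerate}

For $\nu>0$, stationary solutions were constructed in \cite{FG95}, and unique ergodicity within a Markov selection was obtained for non-degenerate noise in \cite{DD03,FR08}. Hofmanov\'a, Zhu and Zhu \cite{HZZ} then showed that among analytically weak solutions there are infinitely many ergodic stationary ones, even for $\nu=0$. The methods available in this direction may be summarized as follows.
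\begin{itemize}
\item The proof in \cite{HZZ} builds on the stochastic convex integration of Chen, Dong and Zhu \cite{CDZ}. It propagates moments of all orders through the iteration, together with a prescribed mean energy. Stationary solutions are then extracted by Krylov--Bogoliubov averaging, and ergodic ones by the Krein--Milman theorem. The last two steps have since been used for other equations, see for instance \cite{BLW,Ber}.
\item L\"u and Zhu \cite{LZ} reduced the induction to finitely many moments by truncating the noise at each step. They obtained H\"older continuous stationary solutions to the Euler equations with a smoother noise; see also \cite{KK}. Ergodic dissipative Euler flows driven by a force which is continuous in time were constructed in \cite{PT}.
\item Without noise, Zhao \cite{Zhao} recently found steady Navier--Stokes flows in $L^2(\T^3)$ with any energy. His building blocks gain a logarithm, whereas the $H^\vartheta$-bounds below rely on the gain of a power.
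\end{itemize}

\subsection{Main results}
We give a simpler proof of the main theorem of \cite{HZZ}, and we use the notions of solution introduced there. Let $\cT=C(\R;L^2_\sigma)\times C(\R;L^2_\sigma)$ and
\[
S_s(u,B)=\big(u(\cdot+s),\,B(\cdot+s)-B(s)\big),\qquad s\in\R .
\]

\begin{definition}\label{d:sol}
Let $(\Omega,\cF,(\cF_t)_{t\in\R},\bP)$ be a stochastic basis satisfying the usual conditions. Suppose that for $s\le t$ the increment $B(t)-B(s)$ is $\cF_t$-measurable and independent of $\cF_s$. An adapted process $u$ with paths in $C(\R;L^2_\sigma)$ is an analytically weak solution to \eqref{eq:ns} if almost surely
\[
\langle u(t)-u(s),\phi\rangle=\int_s^t\big(\langle u\otimes u,\nabla\phi\rangle+\nu\langle u,\Delta\phi\rangle\big)\,\dif t'+\langle B(t)-B(s),\phi\rangle
\]
for all $s\le t$ and all smooth divergence free $\phi$.
\end{definition}

\begin{definition}
Such a solution is stationary if the law of $(u,B)$ on $\cT$ is invariant under every $S_s$. It is ergodic if, in addition, this law gives mass $0$ or $1$ to each Borel set which is invariant under all the $S_s$.
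\end{definition}

Both equations are treated at once. We fix $G$ and a set $J$ of viscosities, and assume one of the following:
\begin{enumerate}
\item[(a)] $J=\{\bar\nu\}$ for some $\bar\nu>0$, and $\Tr(GG^*)<\infty$;
\item[(b)] $J=[0,\bar\nu]$ for some $\bar\nu>0$, and $\Tr((-\Delta)^\sigma GG^*)<\infty$ for some $\sigma>0$.
\end{enumerate}
The deterministic case $G=0$ is included. We write $z_\nu$ for the stationary solution to
\begin{equation}\label{eq:ou}
\dif z=(\nu\Delta-1)z\,\dif t+\dif B .
\end{equation}

\begin{theorem}\label{th:main}
There are $\vartheta>0$ and $K_0>0$, depending only on $G$ and $J$, with the following property. For all $K\ge K_0$, $r\ge1$ and $\eps>0$ there are ergodic stationary solutions $u_\nu$ to \eqref{eq:ns}, $\nu\in J$, such that
\begin{gather}
\E\|u_\nu(t)\|_{L^2}^2=K\qquad\text{for all }t\in\R,\label{eq:energy}\\
\sup_{\nu\in J}\E\|u_\nu\|^m_{C^\vartheta([0,1];H^\vartheta)}<\infty\qquad\text{for all }m\ge1,\label{eq:moments}\\
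\big(\E\|u_\nu-z_\nu\|^r_{C([0,1];W^{1,1})}\big)^{1/r}\le\eps.\label{eq:close}
\end{gather}
In particular, for each $\nu\in J$ there are infinitely many ergodic stationary solutions with pairwise distinct laws and with paths in $C(\R;H^\vartheta)\cap C^\vartheta(\R;L^2)$.
\end{theorem}

As in \cite{HZZ}, H\"older continuity on $\R$ is meant locally. Theorem~\ref{th:main} is \cite[Theorem 1.4]{HZZ}, together with the energy, moment and closeness properties of its detailed versions \cite[Theorems 4.1, 4.2, 5.1]{HZZ}. As there, $K_0$ is a multiple of a second moment of $z_\nu$. We do not compute the factor, but it is independent of $r$.

The construction also recovers the answer to (ii) given in \cite[Theorem 1.5]{HZZ}. The convergence now holds in probability, and no moment assumption is needed in the second part.

\begin{theorem}\label{th:visc}
Assume {\rm(b)} and let $\nu_n\in(0,\bar\nu]$ tend to $0$.
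\begin{enumerate}
\item For every $K\ge K_0$ there are ergodic stationary solutions $u_n$ with viscosity $\nu_n$ which converge in probability in $C(\R;L^2_\sigma)$ to an ergodic stationary solution to the Euler equations with mean energy $K$.
\item Let $u$ be a stationary solution to the Euler equations with paths in $C(\R;H^\gamma)$ for some $\gamma>0$. On an extension of the probability space, $u$ is the limit in probability in $C(\R;L^2_\sigma)$ of stationary solutions with viscosity $\nu_n$.
\end{enumerate}
\end{theorem}

We do not treat the further results of \cite{HZZ} on time dependent energy profiles and on the approximation of a prescribed process.

The proof rests on three observations.

\emph{The iteration needs no probability.} One step at frequency $\lambda$ turns any approximate solution of size $N$ into one of size at most $N^8\lambda^{30}$, whose error is of order $N^{16}\lambda^{-\beta}$. No smallness is assumed. After $q$ steps the size $N_0$ of the noise therefore enters through $N_0^{16\cdot8^q}$, and
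\[
N_0^{16\cdot 8^q}\le \exp(\log^2N_0)\,\exp(64^{q+1}).
\]
The second factor is absorbed by the frequency. The first does not depend on $q$, and it has all moments if $N_0$ has Gaussian tails. This inequality is a pathwise counterpart of the moment bookkeeping in \cite{HZZ}, and it replaces both that bookkeeping and the truncations of \cite{LZ}.

\emph{Stationarity and ergodicity are automatic.} The building blocks are periodic in time. Once they are given a uniformly distributed phase, the solution is a factor of the product of the Wiener shift and a rotation. This product is ergodic, so no compactness argument or extremal point is needed.

\emph{The energy need not be tracked.} The solution depends continuously on the starting point of the iteration, so the intermediate value theorem gives \eqref{eq:energy}.

The mechanism inside a single step is not new. We use the intermittent jets of Buckmaster, Colombo and Vicol \cite{BCV}, with the scaling of \cite[Section 7]{BVs}, the temporal corrector of Buckmaster and Vicol \cite{BV}, and a rank-one decomposition going back to Nash \cite{Nash}. Incompressibility is restored by the Helmholtz projection as in \cite{DLS}. Steps without inductive hypotheses, and the use of fast periodicity in \eqref{eq:H} below, are familiar from \cite{MS,CL,CDZ}. The damping in \eqref{eq:ou} is taken from \cite{CDZ,HZZ}, and the one-sided mollifier from \cite{HZZ19}. Making a periodic function stationary by a random phase is classical. The step is shorter here because the stress is a function of the velocity, only the stress is mollified, and a polynomial loss in $N$ is harmless. All of its estimates are proved below.

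\subsection*{Organization of the paper}
Section~\ref{s:not} fixes the notation and states the two classical estimates that we quote. The solution map is built in Section~\ref{s:ci}. Theorem~\ref{th:main} is proved in Section~\ref{s:stat}, and Theorem~\ref{th:visc} in Section~\ref{s:visc}. Appendix~\ref{s:jets} contains the construction of the jets.

\section{Notations}\label{s:not}

\subsection{Function spaces}
We give $\T^3$ the normalized Lebesgue measure, which only rescales $K$ and $\eps$. We write $\|\cdot\|_m$ for the $L^m(\T^3)$-norm and $\|f\|_{I,m}=\sup_{t\in I}\|f(t)\|_m$. The space $H^\alpha$ consists of the $f\in L^2_\sigma$ with $\|f\|_{H^\alpha}^2=\sum_k|k|^{2\alpha}|\hat f_k|^2<\infty$. We set $\partial_\xi=\xi\cdot\nabla$, $(\nabla w)_{ij}=\partial_jw_i$ and $(\dv S)_i=\sum_j\partial_jS_{ij}$. For a compact interval $I$ let
\[
\|f\|_{X^\alpha(I)}=\sup_{t\in I}\|f(t)\|_{H^\alpha}+\sup_{s\ne t\in I}\frac{\|f(t)-f(s)\|_{H^\alpha}}{|t-s|^\alpha},\qquad
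\|f\|_{Y(I)}=\sum_{j=0}^2\|\nabla_{t,x}^jf\|_{I,2}.
\]
Thus $X^\alpha(I)=C^\alpha(I;H^\alpha)$. Applying $\|f\|_{H^\vartheta}\le\|f\|_2^{1-\vartheta}\|\nabla f\|_2^\vartheta$ to $w(t)$ and to $w(t)-w(s)$ gives
\begin{equation}\label{eq:interp}
\|w\|_{X^\vartheta(I)}\lesssim\|w\|_{I,2}^{1-\vartheta}\|w\|_{Y(I)}^{\vartheta}\le\|w\|_{Y(I)},\qquad0<\vartheta<1 .
\end{equation}

Let $\PP$ be the orthogonal projection onto $L^2_\sigma$, and let
\[
\cR f=\nabla\Delta^{-1}\PP f+(\nabla\Delta^{-1}\PP f)^T .
\]
Then $\cR f$ is a symmetric matrix, and
\begin{equation}\label{eq:R-alg}
\dv\cR=\PP,\qquad\cR\PP=\cR,\qquad\cR\dv\cR=\cR,\qquad\cR\nabla g=0\ \text{ for scalar }g.
\end{equation}
By the Calder\'on--Zygmund theorem, the operators $\PP$, $\cR$, $\cR\partial_j$ and $\nabla\Delta^{-1}$ are bounded on $L^m(\T^3)$ for $1<m<\infty$ (see e.g.\ \cite{Gra}). We use this without further mention.

\subsection{Probabilistic elements}
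We normalize $B(0)=0$. The Fourier coefficients of $B$ satisfy $\E|\hat B_k(t)|^2=c_k|t|$, where $\sum_kc_k=\Tr(GG^*)$ and $\sum_k|k|^{2\sigma}c_k=\Tr((-\Delta)^\sigma GG^*)$. The next lemma is Kolmogorov's continuity criterion combined with Fernique's theorem; see \cite{DPZ} and \cite[Section 3.1]{LT}.

\begin{lemma}\label{l:gauss}
Let $0<\alpha<1/4$ and $L>0$. Let $y$ be a centered Gaussian process in $H^\alpha$ such that $\E\|y(t)\|^2_{H^\alpha}\le L^2$ and $\E\|y(t)-y(s)\|^2_{H^\alpha}\le L^2|t-s|^{1/2}$ for all $s,t\in\R$. Then $y$ has a version which belongs to $X^\alpha(I)$ for every compact $I$, and
\[
\E\exp\big(cL^{-2}\|y\|_{X^\alpha([-1,1])}^2\big)\le2,
\]
where $c>0$ depends only on $\alpha$.
\end{lemma}

\section{Pathwise convex integration}\label{s:ci}

Fix $\alpha=1/5$ in case (a), and $0<\alpha\le\min(\sigma,1/5)$ in case (b). Implicit constants from now on depend only on $\alpha$ and $\bar\nu$. We look for a solution of the form $u=z+v$ with $z=z_\nu$. Then $v$ has to satisfy
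\begin{equation}\label{eq:v}
\partial_tv-\nu\Delta v-z+\PP\dv\big((z+v)\otimes(z+v)\big)=0 .
\end{equation}

\begin{proposition}\label{p:z}
There is $L\ge1$ such that $z_\nu$ satisfies the assumptions of Lemma~\ref{l:gauss} for all $\nu\in J$.
\end{proposition}

\begin{proof}
With $\gamma_k=1+\nu|k|^2$, the Fourier coefficients of $z_\nu$ are $\hat z_k(t)=\int_{-\infty}^te^{-\gamma_k(t-s)}\dif\hat B_k(s)$. Hence $\E|\hat z_k(t)|^2=c_k/(2\gamma_k)$ and
\begin{equation}\label{eq:zk}
\E|\hat z_k(t)-\hat z_k(s)|^2=c_k\frac{1-e^{-\gamma_k|t-s|}}{\gamma_k}\le c_k\min(|t-s|,\gamma_k^{-1})\le c_k\gamma_k^{-1/2}|t-s|^{1/2}.
\end{equation}
We may take $L^2=1+\sup_{\nu\in J}\sum_k|k|^{2\alpha}\gamma_k^{-1/2}c_k$, which is finite in both cases.
\end{proof}

The rest of this section is deterministic. Let $\cX$ be the set of paths $z$ which belong to $X^\alpha(I)$ for every compact $I$, with the topology of $C(\R;H^\alpha)$. Let $\cY$ be the space of smooth vector fields on $\R\times\T^3$ with zero spatial mean and zero divergence, with the $C^\infty$-topology. For $z\in\cX$ and $v\in\cY$ we define the size and the Reynolds stress by
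\begin{gather*}
N_I(z,v)=2+\|z\|_{X^\alpha(I)}+\|v\|_{Y(I)},\\
R(v)=\cR\big[\partial_tv-\nu\Delta v-z+\dv\big((z+v)\otimes(z+v)\big)\big].
\end{gather*}
By \eqref{eq:R-alg}, $\dv R(v)$ is the left hand side of \eqref{eq:v}.

We consider maps $F$ which assign a function of time to the data
\[
(\nu,\theta,z,v)\in[0,\bar\nu]\times\T\times\cX\times\cY .
\]
Such a map is \emph{causal} if $F(\nu,\theta,z,v)(t)$ depends on $z$ and $v$ only through their restrictions to $(-\infty,t]$. It is \emph{covariant} if
\[
F\big(\nu,\theta+s,z(\cdot+s),v(\cdot+s)\big)=F(\nu,\theta,z,v)(\cdot+s)\qquad\text{for all }s\in\R .
\]
Finally, set
\[
\frac1p=1-\frac\alpha6,\qquad\beta=\frac{\alpha^2}{100}.
\]
One step of the iteration reads as follows. Its proof is given in Section~\ref{s:step}.

\begin{proposition}\label{p:step}
For every sufficiently large integer $\lambda$ there is a continuous, causal and covariant map $W_\lambda:(\nu,\theta,z,v)\mapsto w\in\cY$ with the following property. Let $I$ be a compact interval, $I'=I+[-\lambda^{-\alpha/100},0]$ and $N=N_{I'}(z,v)$. Then
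\begin{align}
\|R(v+w)\|_{I,p}+\|w\|_{C(I;W^{1,p})}&\lesssim N^{16}\lambda^{-\beta},\label{eq:step1}\\
\|w\|_{I,2}^2&\lesssim\|R(v)\|_{I',p}+N^{16}\lambda^{-\beta},\label{eq:step2}\\
\|w\|_{Y(I)}&\lesssim N^8\lambda^{29}.\label{eq:step3}
\end{align}
\end{proposition}

Iterating it gives the solution map. The frequencies do not depend on the data.

\begin{theorem}\label{th:map}
There is $\vartheta\in(0,\alpha)$ such that, for every sufficiently large integer $\lambda_0$, there is a causal and covariant Borel map $\Phi:(\nu,\theta,z,v_0)\mapsto v\in C(\R;L^2_\sigma)$ for which $v$ solves \eqref{eq:v} in the sense of distributions. With $N_0=N_{[-1,1]}(z,v_0)$ and $M=\exp(\log^2N_0)$, it satisfies
\begin{align}
\|v\|_{X^\vartheta([0,1])}&\lesssim M\lambda_0^{30},\label{eq:map1}\\
\|v-v_0\|_{C([0,1];W^{1,1})}&\lesssim M\lambda_0^{-\beta/2},\label{eq:map2}\\
\|v-v_0\|_{[0,1],2}^2&\lesssim\|R(v_0)\|_{[-1,1],p}+M\lambda_0^{-\beta/2}.\label{eq:map3}
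\end{align}
If a sequence of data converges and $N_0$ stays bounded along it, then the solutions converge in $C([0,1];L^2)$.
\end{theorem}

\begin{proof}
Fix an integer $b\ge4000/\beta$; in particular $b\ge64$. Define
\[
\lambda_q=\lambda_0^{b^q},\qquad w_q=W_{\lambda_q}(\nu,\theta,z,v_q),\qquad v_{q+1}=v_q+w_q,\qquad q\ge0 .
\]
Each $v_q$ is a continuous, causal and covariant function of the data. Let $I_q=[-2^{-q},1]$ and $N_q=N_{I_q}(z,v_q)$. If $\lambda_0$ is large, then $\lambda_q^{-\alpha/100}\le2^{-q-1}$ for all $q$. So Proposition~\ref{p:step} applies at step $q$ with $I=I_{q+1}$ and $I'\subset I_q$.

By \eqref{eq:step3} we have $N_{q+1}\le N_q^8\lambda_q^{30}$ for large $\lambda_0$. As $480/b+30\le60$, induction gives $N_q\le N_0^{8^q}\lambda_q^{60/b}$. The inequality $16xy\le x^2+64y^2$ with $x=\log N_0$ and $y=8^q$ now yields
\begin{equation}\label{eq:key}
N_q^{16}\le M\exp(64^{q+1})\,\lambda_q^{960/b}\le M\lambda_q^{\beta/2},
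\end{equation}
provided $\beta\log\lambda_0\ge256$. Therefore
\begin{gather*}
\|R(v_{q+1})\|_{I_{q+1},p}+\|w_q\|_{C(I_{q+1};W^{1,p})}\lesssim M\lambda_q^{-\beta/2},\\
\|w_q\|^2_{I_{q+1},2}\lesssim\|R(v_q)\|_{I_q,p}+M\lambda_q^{-\beta/2},\qquad
\|w_q\|_{Y(I_{q+1})}\lesssim M\lambda_q^{30}.
\end{gather*}
For $q\ge1$ the first two bounds give $\|w_q\|_{[0,1],2}\lesssim M^{1/2}\lambda_{q-1}^{-\beta/4}$. With $\vartheta=\beta/(300b)$, it follows from \eqref{eq:interp} that
\[
\|w_q\|_{X^\vartheta([0,1])}\lesssim M\lambda_{q-1}^{30b\vartheta-(1-\vartheta)\beta/4}\le M\lambda_{q-1}^{-\beta/8},\qquad q\ge1 .
\]
Hence $v_q$ converges in $X^\vartheta([0,1])$, uniformly over all data with bounded $N_0$. This gives the continuity statement. Summing over $q$, and using $\|v_0\|_{Y([0,1])}\le N_0\lesssim M$, we obtain \eqref{eq:map1}--\eqref{eq:map3}.

By covariance, $v_q$ converges in $X^\vartheta(I)$ and $\|R(v_q)\|_{I,p}\to0$ on every unit interval $I$. So the limit $v$ solves \eqref{eq:v} on $\R$. As a pointwise limit of continuous, causal and covariant maps, it is Borel, causal and covariant.
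\end{proof}

\subsection{Proof of Proposition~\ref{p:step}}\label{s:step}
We write $u=z+v$ and $R=R(v)$. Spatial norms without a subscript $I'$ are taken uniformly over $t\in I$.

\subsubsection{Choice of parameters}
Let
\[
\ell=\lambda^{-\alpha/100},\qquad\frac1{p_+}=\frac12-\frac\alpha3,\qquad\frac1{p_-}=\frac12+\frac\alpha6 .
\]
Then $\ell^\alpha=\lambda^{-\beta}$, $1/p=1/p_++1/p_-$ and $p_-<2$, and $H^\alpha\subset L^{p_+}$ by the Sobolev embedding. Since $\alpha<1/4$,
\begin{equation}\label{eq:gain}
\lambda^{8-16/p_-}=\lambda^{-8\alpha/3}\le\lambda^{-\alpha},\qquad\lambda^{15-16/p}=\lambda^{-1+8\alpha/3}\le\lambda^{-\alpha}.
\end{equation}

\subsubsection{Mollification}
Let $\varphi$ be a smooth probability density on $\R\times\R^3$ with support in $(0,1)\times\{|x|<1\}$. Set $\varphi_\ell=\ell^{-4}\varphi(\cdot/\ell)$ and $R_\ell=R*\varphi_\ell$.

By \eqref{eq:interp}, $\|u\|_{X^\alpha(I')}\lesssim N$, and so $\|u\|_{I',p_+}\lesssim N$. Each of the functions $f=u,z,\partial_tv,\nabla v$ satisfies $\|f\|_{I',2}\lesssim N$, and $\|f(\cdot-h)-f\|_2\lesssim N\ell^\alpha$ for $h$ in the support of $\varphi_\ell$. By H\"older's inequality, $u\otimes u$ satisfies the same two bounds in $L^p$ with $N^2$ in place of $N$. As $\cR$ commutes with translations, we conclude that
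\begin{equation}\label{eq:moll}
\|R\|_{I',p}\lesssim N^2,\qquad\|R-R_\ell\|_p\lesssim N^2\ell^\alpha,\qquad\|R_\ell\|_{C^2(I\times\T^3)}\lesssim\ell^{-5}N^2 .
\end{equation}
The last bound follows from the first by placing the derivatives on $\varphi_\ell$.

\subsubsection{Construction of $w$}
Let $\Lambda$ and $L_\xi$ be as in Lemma~\ref{l:geo}, and define
\[
\rho=\Big(\ell^2+\sum_{\xi\in\Lambda}L_\xi(R_\ell)^2\Big)^{1/2},\qquad a_\xi=\big(2\rho-L_\xi(R_\ell)\big)^{1/2}.
\]
Then
\begin{equation}\label{eq:amp}
\sum_\xi a_\xi^2\,\xi\otimes\xi=8\rho\,\Id-R_\ell,\qquad a_\xi^2\lesssim\ell+|R_\ell| .
\end{equation}
We have $a_\xi=\ell^{1/2}g_\xi(R_\ell/\ell)^{1/2}$, where $g_\xi(S)=2(1+\sum_{\xi'}L_{\xi'}(S)^2)^{1/2}-L_\xi(S)$. The function $g_\xi$ is smooth, is at least $1$, and has bounded first and second derivatives. The same is then true of $g_\xi^{1/2}$. The chain rule and \eqref{eq:moll} give
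\begin{equation}\label{eq:A}
A:=1+\max_\xi\|a_\xi\|_{C^2(I\times\T^3)}\lesssim\ell^{-12}N^4,\qquad\text{hence}\qquad A^4\lesssim N^{16}\lambda^{\alpha/2}.
\end{equation}

Let $\Psi_\xi$, $\psi_\xi=\partial_\eta\Psi_\xi$ and $H_\xi$ be the functions of Lemma~\ref{l:jets}, evaluated at $(t+\theta,x)$. The perturbation is
\[
w=\PP\big(w^{(p)}+w^{(t)}\big),\qquad w^{(p)}=\sum_\xi a_\xi\psi_\xi\,\xi,\qquad w^{(t)}=-\lambda^{-9}\sum_\xi a_\xi^2\psi_\xi^2\,\xi .
\]
The stress $R\in C(\R;L^p)$ depends continuously on $(\nu,z,v)$. Hence $R_\ell$, $a_\xi$ and $w$ depend continuously on the data in the $C^\infty$-topology. The map is causal because $\varphi$ is supported in positive times. It is covariant because time enters explicitly only through $t+\theta$.

\subsubsection{Estimates for $w$}
By Lemma~\ref{l:jets}, $|\Psi_\xi|\lesssim\lambda$ and $|\psi_\xi|\lesssim\lambda^8$. A derivative $\partial_\xi$ of these functions costs $\lambda^5$, any other space derivative costs $\lambda^7$, and a time derivative costs $\lambda^{14}$. The $L^m$-norm of a function supported in the jets is at most $C\lambda^{-16/m}$ times its supremum.

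To estimate the effect of $\PP$, write
\[
a_\xi\psi_\xi\,\xi=\big[\xi\,\partial_\eta(a_\xi\Psi_\xi)-\eta\,\partial_\xi(a_\xi\Psi_\xi)\big]+\big[\eta\,\partial_\xi(a_\xi\Psi_\xi)-\xi\,\Psi_\xi\partial_\eta a_\xi\big].
\]
The first bracket belongs to $L^2_\sigma$. The second is supported in the jets and bounded by $CA\lambda^6$. Thus $\|(\Id-\PP)w^{(p)}\|_m\lesssim A\lambda^{6-16/m}$ for $1<m<\infty$. Since $|w^{(p)}|\lesssim A\lambda^8$ and $|w^{(t)}|\lesssim A^2\lambda^7$, we obtain
\begin{equation}\label{eq:w}
\|w-w^{(p)}\|_m\lesssim A^2\lambda^{7-16/m},\qquad\|w\|_m+\|w^{(p)}\|_m\lesssim A^2\lambda^{8-16/m}.
\end{equation}
Counting derivatives in the same way,
\begin{equation}\label{eq:dw}
\|w\|_{W^{1,p}}\lesssim A^2\lambda^{15-16/p}\le A^2\lambda^{-\alpha},\qquad\|w\|_{Y(I)}\lesssim A^2\lambda^{28}.
\end{equation}
In view of \eqref{eq:A}, this proves \eqref{eq:step3} and the bound for $w$ in \eqref{eq:step1}.

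Next, Lemma~\ref{l:jets}(iv) and \eqref{eq:gain} give
\begin{equation}\label{eq:H}
\psi_\xi^2=1+\dv H_\xi,\qquad\|H_\xi\|_p\lesssim\lambda^{-\alpha}.
\end{equation}
The jets have disjoint supports and $|\xi|^2=2$. Hence, by \eqref{eq:amp},
\[
\|w^{(p)}\|_2^2=2\sum_\xi\int_{\T^3}\big(a_\xi^2-H_\xi\cdot\nabla a_\xi^2\big)\lesssim\ell+\|R\|_{I',p}+A^2\lambda^{-\alpha}.
\]
Also $\|w-w^{(p)}\|_2^2\lesssim A^4\lambda^{-2}$ by \eqref{eq:w}. This proves \eqref{eq:step2}.

\subsubsection{The new Reynolds stress}
By definition,
\[
R(v+w)=R+\cR\big[\partial_tw-\nu\Delta w+\dv(u\otimes w+w\otimes u+w\otimes w)\big].
\]
Using $R=\cR\dv R$ and $\cR\PP=\cR$, we rewrite this as
\begin{equation}\label{eq:newR}
R(v+w)=\cR\dv S+\cR\partial_tw^{(p)}+\cR O,
\end{equation}
where
\begin{align*}
S&=(R-R_\ell)+(u\otimes w+w\otimes u)+(w\otimes w-w^{(p)}\otimes w^{(p)})-\nu\nabla w,\\
O&=\dv(w^{(p)}\otimes w^{(p)}+R_\ell)+\partial_tw^{(t)} .
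\end{align*}
Disjointness of the supports and \eqref{eq:amp} give
\[
w^{(p)}\otimes w^{(p)}+R_\ell=\sum_\xi a_\xi^2(\psi_\xi^2-1)\,\xi\otimes\xi+8\rho\,\Id .
\]
Since $\partial_t\psi_\xi^2=\lambda^9\partial_\xi\psi_\xi^2$, the terms of $O$ in which a derivative falls on $\psi_\xi^2$ cancel. What remains is
\begin{equation}\label{eq:O}
O=8\nabla\rho+\sum_\xi\big[(\psi_\xi^2-1)\,\partial_\xi a_\xi^2-\lambda^{-9}\psi_\xi^2\,\partial_ta_\xi^2\big]\,\xi .
\end{equation}

\subsubsection{Estimate for the new Reynolds stress}
We bound the three terms of \eqref{eq:newR} in $L^p$, using \eqref{eq:gain} each time. For the first term, \eqref{eq:w} gives
\begin{align*}
\|u\otimes w\|_p&\le\|u\|_{p_+}\|w\|_{p_-}\lesssim NA^2\lambda^{8-16/p_-}\le NA^2\lambda^{-\alpha},\\
\|w\otimes w-w^{(p)}\otimes w^{(p)}\|_p&\le\|w-w^{(p)}\|_{2p}\big(\|w\|_{2p}+\|w^{(p)}\|_{2p}\big)\lesssim A^4\lambda^{15-16/p}\le A^4\lambda^{-\alpha}.
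\end{align*}
The other two parts of $S$ were estimated in \eqref{eq:moll} and \eqref{eq:dw}.

For the second term we use $a_\xi\psi_\xi=\partial_\eta(a_\xi\Psi_\xi)-\Psi_\xi\partial_\eta a_\xi$ and the boundedness of $\cR\partial_\eta$ and $\cR$:
\[
\|\cR\partial_tw^{(p)}\|_p\lesssim\sum_\xi\big(\|\partial_t(a_\xi\Psi_\xi)\|_p+\|\partial_t(\Psi_\xi\partial_\eta a_\xi)\|_p\big)\lesssim A\lambda^{15-16/p}\le A\lambda^{-\alpha}.
\]

For the third term, note that $\cR\nabla\rho=0$. By \eqref{eq:H}, $(\psi_\xi^2-1)f=\dv(fH_\xi)-H_\xi\cdot\nabla f$ for $f=\partial_\xi a_\xi^2$. So \eqref{eq:O} yields
\[
\|\cR O\|_p\lesssim A^2\sum_\xi\big(\|H_\xi\|_p+\lambda^{-9}\|\psi_\xi^2\|_p\big)\lesssim A^2\big(\lambda^{-\alpha}+\lambda^{7-16/p}\big)\lesssim A^2\lambda^{-\alpha}.
\]
Altogether, by \eqref{eq:A},
\[
\|R(v+w)\|_p\lesssim N^2\ell^\alpha+(NA^2+A^4)\lambda^{-\alpha}\lesssim N^{16}\lambda^{-\beta}.
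\]
This completes the proof of \eqref{eq:step1} and of Proposition~\ref{p:step}.\qed

\section{Stationary solutions to the stochastic Navier--Stokes and Euler equations}\label{s:stat}

Let $(\Omega,\bP)$ be the product of the canonical space of $B$ and of $\T$ with the uniform measure. We denote its points by $(B,\theta)$. Let $(\cF_t)$ be the usual augmentation of the filtration generated by $\theta$ and by the increments of $B$ before time $t$. The maps
\[
T_s(B,\theta)=\big(B(\cdot+s)-B(s),\,\theta+s\big)
\]
preserve $\bP$, and for each $s$ we have $z_\nu\circ T_s=z_\nu(\cdot+s)$ almost surely.

\begin{proposition}\label{p:erg}
Let $\nu\in J$ and let $v_0\in\cY$ be independent of time. Then $u=z_\nu+\Phi(\nu,\theta,z_\nu,v_0)$ is an ergodic stationary solution to \eqref{eq:ns}.
\end{proposition}

\begin{proof}
By causality, $u(t)$ is a Borel function of $\theta$ and of the stopped path $z_\nu(\cdot\wedge t)$, so $u$ is adapted. Adding \eqref{eq:ou} and \eqref{eq:v} shows that $u$ is a solution. By covariance,
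\[
(u,B)\circ T_s=S_s(u,B)\qquad\text{almost surely, for each }s\in\R .
\]
Since $T_s$ preserves $\bP$, the solution is stationary.

Let $\Gamma\subset\cT$ be a shift invariant Borel set and $f=\mathbf 1_\Gamma(u,B)$. Then $f\circ T_s=f$ almost surely for each $s$. The map $T_{2\pi}$ fixes $\theta$. On $B$ it acts as the shift of the i.i.d.\ sequence of paths $(B(2\pi n+t)-B(2\pi n))_{t\in[0,2\pi]}$, $n\in\Z$, and such a shift is ergodic. By Fubini's theorem, $f=g(\theta)$ almost surely for some function $g$. For each $s$ we then have $g(\cdot+s)=g$ almost everywhere. Hence $g$ is almost everywhere constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $K,r,\eps$ be given and set $\kappa_1=\sqrt K+1$. Choose a smooth field $U\in L^2_\sigma$ with
\[
\|U\|_2=1,\qquad\kappa_1\|U\|_{W^{1,1}}\le\eps/2 .
\]
Such a field exists: if $V\ne0$ is smooth, compactly supported and divergence free on $\R^3$, then $n^{3/2}V(n\,\cdot)$ has zero mean, an $L^2$-norm independent of $n$, and a $W^{1,1}$-norm of order $n^{-1/2}$. For $\nu\in J$ and $\kappa\in[0,\kappa_1]$ let
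\[
v^\kappa=\Phi(\nu,\theta,z_\nu,\kappa U),\qquad u^\kappa=z_\nu+v^\kappa,\qquad e(\kappa)=\E\|u^\kappa(0)\|_2^2 .
\]
By Proposition~\ref{p:erg}, each $u^\kappa$ is an ergodic stationary solution.

For all these $\kappa$, the quantity $M$ of Theorem~\ref{th:map} is at most
\[
\bar M=\exp\big(\log^2N_{[-1,1]}(z_\nu,\kappa_1U)\big).
\]
This variable does not depend on $\lambda_0$. By Proposition~\ref{p:z} and Lemma~\ref{l:gauss}, it has moments of all orders, bounded uniformly in $\nu\in J$. So \eqref{eq:map1} shows that $u^\kappa$ satisfies \eqref{eq:moments}. By \eqref{eq:map2}, we can fix $\lambda_0$ so large that for all $\nu$ and $\kappa$
\begin{equation}\label{eq:choice}
\big(\E\|v^\kappa-\kappa U\|^r_{C([0,1];W^{1,1})}\big)^{1/r}\le\min\Big(\frac\eps2,\frac1{\|U\|_\infty}\Big),\qquad\lambda_0^{-\beta/2}\,\E\bar M\le1 .
\end{equation}
Then $u^\kappa$ also satisfies \eqref{eq:close}.

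It remains to choose $\kappa$. The function $e$ is continuous, by the last statement of Theorem~\ref{th:map}, \eqref{eq:map1} and dominated convergence. For $\kappa=0$, the first bound in \eqref{eq:moll} gives $\|R(0)\|_{[-1,1],p}\lesssim N_{[-1,1]}(z_\nu,0)^2$. So \eqref{eq:map3} and \eqref{eq:choice} imply
\[
e(0)\lesssim\E\,N_{[-1,1]}(z_\nu,0)^2+1\lesssim L^2 .
\]
That is, $e(0)\le K_0:=CL^2$, where $C$ depends only on $\alpha$ and $\bar\nu$. For $\kappa=\kappa_1$ we use that $z_\nu$ is centered, and find from \eqref{eq:choice}
\[
e(\kappa_1)^{1/2}\ge\E\langle u^{\kappa_1}(0),U\rangle\ge\kappa_1-\|U\|_\infty\,\E\|v^{\kappa_1}(0)-\kappa_1U\|_1\ge\sqrt K .
\]
Thus for $K\ge K_0$ there is $\kappa=\kappa(\nu)$ with $e(\kappa)=K$. By stationarity, $u_\nu=u^{\kappa(\nu)}$ satisfies \eqref{eq:energy}, and \eqref{eq:moments} holds on every unit interval. Different values of $K$ give different laws.
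\end{proof}

\section{The vanishing viscosity limit}\label{s:visc}

In this section we assume (b), so that $\sum_k|k|^{2\alpha}c_k<\infty$. By dominated convergence,
\[
d_\nu:=\E\|z_\nu(t)-z_0(t)\|_{H^\alpha}^2=\sum_k|k|^{2\alpha}c_k\int_0^\infty(e^{-\gamma_ks}-e^{-s})^2\,\dif s\to0\qquad\text{as }\nu\to0 .
\]
By \eqref{eq:zk}, the increment of $z_\nu-z_0$ between $s$ and $t$ has second moment in $H^\alpha$ at most $C_G\min(d_\nu,|t-s|)\le C_Gd_\nu^{1/2}|t-s|^{1/2}$. Lemma~\ref{l:gauss} and stationarity then show that
\begin{equation}\label{eq:zconv}
\|z_\nu-z_0\|_{X^\alpha(I)}\to0\quad\text{in probability, for every compact interval }I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:visc}]
In both parts $u_n$ and its limit will be jointly stationary. It is therefore enough to prove convergence in probability in $C([0,1];L^2)$.

(1) Take $U$, $\lambda_0$ and $\kappa=\kappa(0)$ from the proof of Theorem~\ref{th:main}, and let
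\[
u_n=z_{\nu_n}+\Phi(\nu_n,\theta,z_{\nu_n},\kappa U).
\]
These are ergodic stationary solutions by Proposition~\ref{p:erg}. Every subsequence has a further subsequence along which \eqref{eq:zconv} holds almost surely for all $I$. Along it, $u_n$ converges almost surely to the Euler solution $u_0$ of Theorem~\ref{th:main}, by the last statement of Theorem~\ref{th:map}.

(2) We may assume $\alpha\le\gamma$. Adjoin an independent uniform phase $\theta$ to the probability space and to the filtration. The process $y=u-z_0$ has paths in $C(\R;H^\alpha)$ and satisfies $\partial_ty=z_0-\PP\dv(u\otimes u)$. For $\delta>0$ let
\[
v_0=y*\varphi_\delta,\qquad\tilde u=z_\nu+\Phi(\nu,\theta,z_\nu,v_0).
\]
The mollification is causal and commutes with shifts. So the first paragraph of the proof of Proposition~\ref{p:erg} shows that $\tilde u$ is a solution with viscosity $\nu$, and that $(\tilde u,u,B)$ is stationary. The initial stress is
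\[
R(v_0)=\cR\Big[\dv\big((z_\nu+v_0)\otimes(z_\nu+v_0)-(u\otimes u)*\varphi_\delta\big)+z_0*\varphi_\delta-z_\nu-\nu\Delta v_0\Big].
\]
By \eqref{eq:zconv} and the embedding $H^\alpha\subset L^{2p}$, the quantity
\[
D(\nu,\delta)=\|z_\nu-z_0\|_{[0,1],2}+\|v_0-y\|_{[0,1],2}+\|R(v_0)\|_{[-1,1],p}^{1/2}
\]
tends to $0$ in probability if we first let $\nu\to0$ and then $\delta\to0$. Hence $D(\nu_n,\delta_n)\to0$ in probability if $\delta_n\to0$ slowly enough. By \eqref{eq:map3},
\[
\|\tilde u-u\|_{[0,1],2}\lesssim D(\nu,\delta)+M^{1/2}\lambda_0^{-\beta/4}.
\]
For $(\nu,\delta)=(\nu_n,\delta_n)$ the variable $M$ is finite almost surely and does not depend on $\lambda_0$. Choose $\lambda_0$ so large that the last term exceeds $1/n$ with probability at most $1/n$, and let $u_n=\tilde u$.
\end{proof}

\appendix
\section{Intermittent jets}\label{s:jets}

Let $\Lambda=\{e_i\pm e_j:1\le i<j\le3\}$.

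\begin{lemma}\label{l:geo}
We have $\sum_{\xi\in\Lambda}\xi\otimes\xi=4\,\Id$. There are linear forms $L_\xi$ such that $S=\sum_{\xi\in\Lambda}L_\xi(S)\,\xi\otimes\xi$ for every symmetric $3\times3$ matrix $S$.
\end{lemma}

\begin{proof}
The two matrices $(e_i\pm e_j)\otimes(e_i\pm e_j)$ have sum $2(e_i\otimes e_i+e_j\otimes e_j)$ and difference $2(e_i\otimes e_j+e_j\otimes e_i)$. This gives the first claim. It also shows that the six matrices $\xi\otimes\xi$ span the symmetric matrices, so they form a basis.
\end{proof}

For $\xi=e_i\pm e_j$ let $\zeta=e_i\mp e_j$ and $\eta=e_k$, where $k$ is the remaining index. The integer vectors $\xi,\eta,\zeta$ are mutually orthogonal. The following is a version of the jets of \cite{BCV} with a single scalar potential.

\begin{lemma}\label{l:jets}
For every sufficiently large integer $\lambda$ there are smooth functions $\Psi_\xi$ on $\R\times\T^3$, $\xi\in\Lambda$, which are $2\pi$-periodic in time and satisfy the following at all times, with $\psi_\xi=\partial_\eta\Psi_\xi$:
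\begin{enumerate}
\item[(i)] $\partial_t\Psi_\xi=\lambda^9\partial_\xi\Psi_\xi$;
\item[(ii)] the supports of the $\Psi_\xi$ are pairwise disjoint and have measure at most $C\lambda^{-16}$;
\item[(iii)] $|\partial_\xi^i\nabla^j\Psi_\xi|\le C_{i,j}\lambda^{1+5i+7j}$ for all $i,j\ge0$;
\item[(iv)] $\psi_\xi^2=1+\dv H_\xi$ for a smooth $H_\xi$ with $\|H_\xi\|_m\le C_m\lambda^{15-16/m}$ for $1<m<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Theta\in C_c^\infty((-1,1)^3)$ with $\int_{\R^3}(\partial_2\Theta)^2=(2\pi)^3$, and six distinct numbers $s_\xi\in(0,\pi)$. Let $\Theta_\lambda$ be the $2\pi$-periodization of $y\mapsto\Theta(\lambda^4y_1,\lambda^6y_2,\lambda^6y_3)$, and set
\[
\Psi_\xi(t,x)=\lambda\,\Theta_\lambda\big(\lambda\,\xi\cdot(x+\lambda^9t\xi),\ \lambda\,\eta\cdot x-s_\xi,\ \lambda\,\zeta\cdot x\big).
\]
This function is $2\pi$-periodic in $t$. The derivatives $\partial_t$ and $\partial_\xi$ act only on the first argument, so (i) and (iii) follow from the chain rule.

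The map $x\mapsto\lambda(\xi\cdot x,\eta\cdot x,\zeta\cdot x)$ is given by a nonsingular integer matrix. It therefore preserves the measure of $\T^3$. This gives the bound on the measure in (ii), and also
\[
\int_{\T^3}\psi_\xi^2=\lambda^4\int_{\T^3}(\partial_2\Theta_\lambda)^2=\lambda^4\cdot\lambda^{12}\cdot\lambda^{-16}=1 .
\]
Hence $\psi_\xi^2-1=g(\lambda\,\cdot)$ for a function $g$ on $\T^3$ with zero mean and $\|g\|_m\le C\lambda^{16-16/m}$. Then $H_\xi=\lambda^{-1}(\nabla\Delta^{-1}g)(\lambda\,\cdot)$ satisfies (iv).

It remains to prove disjointness. On the support of $\Psi_\xi$, the point $\lambda x$ lies within distance $C\lambda^{-6}$ of the circle
\[
\Gamma_\xi=\{y\in\T^3:\ y_k=s_\xi,\ y_i=\pm y_j\}.
\]
So it suffices to show that these circles are pairwise disjoint. Let $y\in\Gamma_\xi\cap\Gamma_{\xi'}$. If $\xi$ and $\xi'$ have the same index $k$, then $s_\xi=s_{\xi'}$. Otherwise $y_1,y_2,y_3$ all have the same distance to $2\pi\Z$, and again $s_\xi=s_{\xi'}$. In both cases $\xi=\xi'$.
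\end{proof}

\begin{thebibliography}{HZZ19}

\bibitem[BLW23]{BLW} F.~Bechtold, T.~Lange, J.~Wichmann, On convex integration solutions to the surface quasi-geostrophic equation driven by generic additive noise, arXiv:2311.00670.

\bibitem[Ber24]{Ber} S.~E.~Berkemeier, Existence and non-uniqueness of ergodic Leray--Hopf solutions to the stochastic power-law flows, arXiv:2412.08622.

\bibitem[BCV22]{BCV} T.~Buckmaster, M.~Colombo, V.~Vicol, Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, \emph{J. Eur. Math. Soc.} 24 (2022), 3333--3378.

\bibitem[BV19a]{BV} T.~Buckmaster, V.~Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019), 101--144.

\bibitem[BV19b]{BVs} T.~Buckmaster, V.~Vicol, Convex integration and phenomenologies in turbulence, \emph{EMS Surv. Math. Sci.} 6 (2019), 173--263.

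\bibitem[CDZ22]{CDZ} W.~Chen, Z.~Dong, X.~Zhu, Sharp non-uniqueness of solutions to stochastic Navier--Stokes equations, arXiv:2208.08321.

\bibitem[CL22]{CL} A.~Cheskidov, X.~Luo, Sharp nonuniqueness for the Navier--Stokes equations, \emph{Invent. Math.} 229 (2022), 987--1054.

\bibitem[DD03]{DD03} G.~Da Prato, A.~Debussche, Ergodicity for the 3D stochastic Navier--Stokes equations, \emph{J. Math. Pures Appl.} 82 (2003), 877--947.

\bibitem[DZ92]{DPZ} G.~Da Prato, J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem[DS13]{DLS} C.~De Lellis, L.~Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem[FG95]{FG95} F.~Flandoli, D.~Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995), 367--391.

\bibitem[FR08]{FR08} F.~Flandoli, M.~Romito, Markov selections for the 3D stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 140 (2008), 407--458.

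\bibitem[Gra14]{Gra} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem[HZZ19]{HZZ19} M.~Hofmanov\'a, R.~Zhu, X.~Zhu, Non-uniqueness in law of stochastic 3D Navier--Stokes equations, arXiv:1912.11841.

\bibitem[HZZ22]{HZZ} M.~Hofmanov\'a, R.~Zhu, X.~Zhu, Non-unique ergodicity for deterministic and stochastic 3D Navier--Stokes and Euler equations, arXiv:2208.08290.

\bibitem[KK24]{KK} K.~Kinra, U.~Koley, Non-uniqueness of H\"older continuous solutions for stochastic Euler and hypodissipative Navier--Stokes equations, arXiv:2407.20270.

\bibitem[LT91]{LT} M.~Ledoux, M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem[LZ24]{LZ} L.~L\"u, R.~Zhu, Stationary solutions to stochastic 3D Euler equations in H\"older space, arXiv:2401.09894.

\bibitem[MS18]{MS} S.~Modena, L.~Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018), Paper No.~18.

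\bibitem[Nas54]{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem[PT25]{PT} U.~Pappalettera, F.~Triggiano, Dissipative solutions to randomly forced 3D Euler equations, arXiv:2511.21616.

\bibitem[Zha26]{Zhao} X.~Zhao, Compactly supported finite-energy stationary solutions of the three-dimensional Navier--Stokes equations, arXiv:2608.17383.

\end{thebibliography}

\end{document}
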